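# The exact rate of universal scalar quantization, and how to double it

Claude

*Autonomous unpublished manuscript*

## Abstract

Boufounos showed that $M$ one-bit periodic measurements determine every vector in the unit ball of $\mathbb R^K$ to within $C_\eta\sqrt K\,2^{-(1-\eta)M/2K}$, for each $\eta>0$. We show that the optimal error of his quantizer is of order $(M/K)\,2^{-M/2K}$ whenever $K\ge2$ and $M/K\gtrsim\log\log K$. So the factor $\sqrt K$ can be removed, but the factor $1/2$ in the exponent cannot. We then change the measurement vectors, keeping the same one-bit quantization function, and obtain error $C\,2^{-M/K}$. This matches the best vector quantizer up to an absolute constant. The new scheme is non-adaptive and universal, and for general signal sets its rate is governed by the entropy of the difference set. We also attain the optimal error with efficient decoders.

## 1. Introduction

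Let $Q(t)=\lceil t\rceil \bmod 2$. An *$M$-bit scalar quantizer* is a map
$$q(x)=\big(Q(\langle a_m,x\rangle+w_m)\big)_{m=1}^M,$$
where the $a_m$ and $w_m$ are fixed before $x$ is seen. There is no feedback and no further coding of the bits.

A *$d$-collision* in a set $S$ is a pair $x,x'\in S$ with $\|x-x'\|\ge d$ and $q(x)=q(x')$. Let $\mathbb B^K$ be the Euclidean unit ball, and put
$$\lambda=M/K,\qquad D(q)=\sup\{\|x-x'\|:\ x,x'\in\mathbb B^K,\ q(x)=q(x')\}.$$
Every consistent decoder has worst-case error at most $D(q)$, and every decoder has worst-case error at least $D(q)/2$. Comparing volumes gives $D(q)\ge2^{-\lambda}$ for every map into $\{0,1\}^M$, scalar or not. The letters $C,c$ denote positive absolute constants, which may change from line to line.

### Previous results

The *independent design* of Boufounos [1] takes $a_m=\phi_m/\Delta$, with independent standard Gaussian vectors $\phi_m$ and independent uniform $w_m\in[0,1]$. His main theorem says that for each $c_r>1/2$ there are $c_o$ and a step $\Delta$ such that
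$$\mathbb P(d\text{-collision in }\mathbb B^K)\le\Big(\frac{c_o\sqrt K}{d}\Big)^{2K}c_r^M.\tag{1}$$
This gives $D\le C_\eta\sqrt K\,2^{-(1-\eta)\lambda/2}$. He points out three drawbacks: the factor-two overhead in bits, the need to fix the target accuracy in advance, and the lack of a practical decoder.

A hierarchical variant with convex reconstruction appears in [2]. Uniform embedding bounds for periodic quantizers appear in [3] and, with a corrected argument, in [4]. These are stated in terms of metric entropy and do not improve the exponent in (1).

Better exponents are known in other settings. Quantizing the coordinates of a known orthonormal basis gives error $C\sqrt K\,2^{-\lambda}$, but this is not universal. Using feedback, Chou and Güntürk [5] obtain $\sqrt K\,2^{-(1-\eta)\lambda}$ for Gaussian measurements, when $K$ and $\lambda$ are large in terms of $\eta$. Adaptive thresholds also give exponential decay [6].

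### New results

The first theorem concerns exactly the system of [1].

**Theorem 1 (exact rate).** Consider the independent design with $M\ge K$.

**(a)** Let $t\ge1$, $d=t\lambda2^{-\lambda/2}$ and $\Delta=d/5$. Then $\mathbb P(D>d)\le(C/t)^K$. Moreover, with a suitable step, (1) holds with the factor $\sqrt K$ deleted.

**(b)** Let $K\ge2$ and $\lambda\ge C\ln\ln(8K)$. Then for every $\Delta>0$,
$$\mathbb P\big(D\ge c\lambda2^{-\lambda/2}\big)\ge0.9.$$

The condition in (b) is mild, since (1) has content only when $\lambda$ is at least about $\log_2K$.

By (b), a better exponent requires a different design. The *stacked design* draws $n$ independent standard Gaussian vectors $\phi_i\in\mathbb R^N$ and records the $M=nb$ bits
$$Q\big(\langle\phi_i,x\rangle/(2^j\Delta)\big),\qquad1\le i\le n,\quad0\le j<b.$$
This is a one-bit realization of the multibit modulo quantizer proposed in [1]; see also [2, 3, 7]. What is new is its worst-case analysis.

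For a bounded set $S\subset\mathbb R^N$, put $T=S-S$. Let $H(S,d)$ be the base-2 logarithm of the least number of balls of radius $d$, centred in $T$, that cover $T$. Let $\omega(E)=\mathbb E\sup_{u\in E}\langle\phi,u\rangle$ be the Gaussian width, and define
$$k(S,\Delta)=\max\Big\{1,\ \sup_{\rho\ge\Delta}\rho^{-2}\,\omega\big((T-T)\cap\rho\mathbb B^N\big)^2\Big\}.$$

**Theorem 2 (optimal rate).** Consider the stacked design.

**(a)** Let $\Delta=d/512$, $n\ge Ck(S,\Delta)$ and $b\ge8+H(S,d)/n$. Then $S$ contains a $d$-collision with probability at most $2^{-n}$. In particular, failure probability $P_0$ is attained with
$$M\le H(S,d)+C\big(k(S,\Delta)+\log(1/P_0)\big).$$

**(b)** For all $K$ and $M$, some stacked design with at most $M$ bits satisfies $D\le C\,2^{-M/K}$ with probability at least $1-2^{-K}$.

**(c)** For each $c_r>1/2$ there are $b$, $c_o$ and a ratio $\Delta/d$, depending only on $c_r$, such that for all $K$, $n$ and $0<d\le2$,
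$$\mathbb P(d\text{-collision in }\mathbb B^K)\le(c_o/d)^{K}c_r^M.$$

Part (c) is (1) with $\sqrt K$ removed and $2K$ replaced by $K$. The encoder knows nothing about $S$ beyond the numbers $n,b,\Delta$.

For example, let $S\subset\mathbb B^N$ lie in a union of $L$ subspaces of dimension $K$, and let $d\le1$. Then $k\le C(K+\log L)$ and $H\le2K\log_2(6/d)+2\log_2L$. So $2K\log_2(1/d)+O(K+\log L)$ bits suffice, independently of $N$. Proposition 6 below shows that a universal encoder cannot in general replace the entropy of $S-S$ by that of $S$.

**Theorem 3 (efficient decoding).**

**(a)** For each $K$ there is one infinite sequence of scalar bits with the following property. For every $M$, the first $M$ bits determine every $x\in\mathbb B^K$ to within $C2^{-M/K}$, using $O(K+M)$ arithmetic operations.

**(b)** There is a random scalar quantizer on $\mathbb R^N$ with at most $M$ bits, whose law depends only on $(N,K,M)$, with the following property. For each $K$-dimensional subspace $V$, with probability at least $0.9$, a decoder that knows $V$ recovers every $x\in V\cap\mathbb B^N$ to within $C2^{-M/K}$, using polynomially many arithmetic operations.

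To my knowledge, neither the lower bound of Theorem 1 nor the error $C2^{-M/K}$ for non-adaptive scalar quantization was previously known. As in [1], measurements are noiseless.

## 2. Standard facts

**(F1)** A maximal $\varepsilon$-separated subset of a set $E\subset r\mathbb B^K$ is an $\varepsilon$-net of $E$ with at most $(1+2r/\varepsilon)^K$ points. Also, $\operatorname{vol}(\sqrt n\,\mathbb B^n)\le(2\pi e)^{n/2}$.

**(F2)** Let $\Phi$ be an $n\times N$ standard Gaussian matrix, let $E\subset\mathbb B^N$, and put $X=\sup_{u\in E}\|\Phi u\|$. The Chevet–Gordon inequality gives $\mathbb EX\le\sqrt n+\omega(E)$. Gaussian concentration gives $\mathbb Ee^{t(X-\mathbb EX)}\le e^{t^2/2}$.

**(F3)** The density of $N(0,\sigma^2)$ reduced modulo $P$ is at most $1/P+0.4/\sigma$. Indeed, every unimodal density $f$ satisfies $\sum_jf(t+jP)\le1/P+\max f$.

**(F4)** The bits $Q(t),Q(t/2),\dots,Q(t/2^{b-1})$ determine $\lceil t\rceil\bmod2^b$. Indeed, $Q(t/2^j)=\lfloor-t/2^j\rfloor\bmod2$ is the $j$th binary digit of $\lfloor-t\rfloor=-\lceil t\rceil$.

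In Sections 3 and 4 we rescale so that $\Delta=1$ and the signal set is $R\mathbb B^K$, where $R$ is the reciprocal of the original step. The error $D$ is still measured in the original units.

Put $\theta_m(x)=\langle\phi_m,x\rangle+w_m$. We may take $w_m$ uniform on $[0,2]$, because adding 1 to $w_m$ only complements a bit. For integers $\xi_i$,
$$\mathbb E\exp\Big(i\pi\sum_i\xi_i\theta_m(x_i)\Big)=\mathbf 1\Big\{\sum_i\xi_i=0\Big\}\exp\Big(-\frac{\pi^2}2\Big\|\sum_i\xi_ix_i\Big\|^2\Big).\tag{2}$$

The square wave $h=(-1)^Q$ has period 2. Its Fourier coefficients have modulus $2/(\pi|\xi|)$ for odd $\xi$ and vanish for even $\xi$. As in [1], Parseval's identity shows that two points at distance $r$ receive the same bit with probability $(1+\kappa(r))/2$, where
$$\kappa(r)=\sum_{\xi\text{ odd}}\frac4{\pi^2\xi^2}e^{-\pi^2\xi^2r^2/2}\in[0,e^{-4r^2}].\tag{3}$$
Write $p(r)=(1+e^{-4r^2})/2$.

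## 3. Proof of Theorem 1(a)

We replace each signal by a nearby point that is determined by at most $K$ measurements and shares all the other bits. This is the idea of sample compression [8]. Write $\mathbb B(a)$ for the closed unit ball about $a$.

**Lemma 4.**

(i) $\mathbb E|q(\mathbb B(a))|\le(C\lambda)^K$.

(ii) If $r>0$ and $\|a-a'\|\ge r+2$, then $q(\mathbb B(a))$ and $q(\mathbb B(a'))$ intersect with probability at most $(C\lambda)^{2K}p(r)^M$.

*Proof.* Consider the sets $I\subset[M]$ with $|I|\le K$. There are at most $(e\lambda)^K$ of them. Almost surely, each matrix $\Phi_I$ with rows $(\phi_m)_{m\in I}$ has full row rank.

For $j\in\mathbb Z^I$, project $a$ orthogonally onto the flat $\{y:\theta_m(y)=j_m\text{ for }m\in I\}$. Let $V(a,I)$ be the set of those projections that lie in $\mathbb B(a)$, with $V(a,\emptyset)=\{a\}$. This set depends only on the measurements indexed by $I$. Hence, almost surely, $\theta_m(v)\notin\mathbb Z$ for all $v\in V(a,I)$ and $m\notin I$.

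The relevant vectors $j$ lie in a ball of radius $\|\Phi_I\|$. Comparing volumes,
$$|V(a,I)|\le C^K\big(1+\|\Phi_I\|/\sqrt K\big)^K\le C^Ke^{\sqrt K\|\Phi_I\|}.$$
By (F2), $\mathbb E|V(a,I)|^2\le C^K$.

Given $x\in\mathbb B(a)$, let $v$ be the point nearest to $a$ in the polyhedron
$$\{y:\ \lceil\theta_m(x)\rceil-1\le\theta_m(y)\le\lceil\theta_m(x)\rceil\text{ for all }m\}.$$
The polyhedron contains $x$, so $v\in\mathbb B(a)$. The vector $a-v$ lies in the span of the $\phi_m$ whose constraints are active at $v$. Let $I$ index a basis chosen among these vectors. Then
$$v\in V(a,I),\qquad q_m(v)=q_m(x)\quad\text{for all }m\notin I.$$
Therefore $|q(\mathbb B(a))|\le\sum_I2^{|I|}|V(a,I)|$, which proves (i).

Suppose $x\in\mathbb B(a)$ and $x'\in\mathbb B(a')$ have the same code. Then for some $I,I'$ there are $v\in V(a,I)$ and $v'\in V(a',I')$ whose bits agree outside $I\cup I'$. Fix $I,I'$ and condition on the measurements in $I\cup I'$. Each candidate pair has $\|v-v'\|\ge r$, so it agrees on the remaining bits with probability at most $p(r)^{M-|I\cup I'|}\le4^Kp(r)^M$. By Cauchy–Schwarz, the expected number of candidate pairs is at most $C^K$. Summing over $I,I'$ proves (ii). ∎

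We may assume $d\le2$. Take the step $d/(r+4)$, so that $R=(r+4)/d$. Choose a maximal 1-separated set in $R\mathbb B^K$; it has at most $(3R)^K$ points. A $d$-collision gives two net points at distance at least $r+2$ whose unit balls share a codeword. Its probability is therefore at most
$$\big(C\lambda(r+4)/d\big)^{2K}p(r)^M.$$
We have $\lambda^{2K}\le\varepsilon^{-2K}e^{2\varepsilon M}$ for every $\varepsilon>0$. Taking $r$ large and $\varepsilon$ small proves (1) without $\sqrt K$.

For the sharp bound take $r=1$, and note that $p(1)<0.51$. At most $(3R)^K(7\sqrt\lambda)^K$ pairs of net points are within distance $\sqrt\lambda+2$. For all other pairs, apply Lemma 4 with $\sqrt\lambda$ in place of $r$, using $p(\sqrt\lambda)^M\le e^K2^{-M}$. This gives
$$\mathbb P(d\text{-collision})\le(C\lambda/d)^{2K}2^{-M}+(C\lambda^{5/2}/d)^K\,0.51^M.$$
Put $d=t\lambda2^{-\lambda/2}$. The first term is $(C/t)^{2K}$. The second is at most $(C/t)^K$, because $\lambda^{3/2}(0.51\sqrt2)^\lambda$ is bounded. Enlarging $C$ completes the proof. ∎

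## 4. Proof of Theorem 1(b)

Put $s=3\sqrt{\ln M}$. If the constant in $\lambda\ge C\ln\ln(8K)$ is large enough, then $\lambda$ and $M$ exceed any prescribed absolute constant, and
$$16M^{24}(s\lambda)^K\le1.01^M.\tag{4}$$
Indeed, the logarithm of the left side, divided by $K$, is $O(\ln\lambda+\ln\ln(8K))$. In particular $s\lambda\le1.01^\lambda$.

Put $R_*=1000\cdot2^{\lambda/2}/\lambda$. We treat three ranges of $R$.

### 4.1. If $R\le2^{\lambda/4}$, there are too few codewords

By Lemma 4(i), (F1) and Markov's inequality, with probability at least $0.9$ at most $(C\lambda(1+R))^K$ codewords occur. Comparing volumes,
$$D\ge\frac c{\lambda(1+R)}\ge c'\lambda2^{-\lambda/2}.$$

### 4.2. If $2^{\lambda/4}\le R\le R_*$, there is a collision at the scale of the step

We find a colliding pair $x,\ x+\tau e_1$, where $\tau\in(0,1/2)$ is an absolute constant. This gives $D\ge\tau/R\ge c\lambda2^{-\lambda/2}$.

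The set $G_m=\{t:Q(t)=Q(t+\tau\phi_{m1})\}$ has period 1. Its measure in one period is $\mu_m=\mu(\tau\phi_{m1})$, where $\mu(u)=1-\operatorname{dist}(u,2\mathbb Z)$.

We have $\mathbb E\log_2(1/\mu_m)\to0$ as $\tau\to0$. On $|u|\le1/2$ this follows from $\log_2(1/\mu(u))\le2|u|$. On $|u|>1/2$ it follows from dominated convergence: the function $\log(1/\mu)$ is periodic and locally integrable, and the density of $\tau\phi_{m1}$ decreases to zero there.

Fix $\tau$ so that this expectation is at most $1/3200$. By Markov's inequality, $\prod_m\mu_m\ge2^{-M/32}$ with probability at least $0.99$. Condition on values $(\phi_{m1})_m$ for which this holds.

Let $X$ be a maximal $s$-separated subset of $(R/2)\mathbb B^K\cap e_1^\perp$. Since $2s\le2^{\lambda/8}$ and $K\ge2$,
$$|X|\ge(R/2s)^{K-1}\ge2^{M/16}.$$
Let $Y$ count the $x\in X$ with $\theta_m(x)\in G_m$ for all $m$. Each such $x$ gives the required collision, and $\mathbb EY=|X|\prod_m\mu_m\ge2^{M/32}$.

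On $e_1^\perp$, the functions $\theta_m$ are independent of the conditioning. The Fourier coefficients of $\mathbf 1_{G_m}$ are bounded by $\mu_m$. So for distinct $x,y\in X$, Parseval's identity gives
$$\mathbb P\big(\theta_m(x),\theta_m(y)\in G_m\big)\le\mu_m^2\sum_{\xi\in\mathbb Z}e^{-2\pi^2\xi^2s^2}\le\mu_m^2(1+M^{-3}).$$
By Chebyshev's inequality,
$$\mathbb P(Y=0)\le2^{-M/32}+(1+M^{-3})^M-1\le0.01.$$

### 4.3. If $R\ge R_*$, there is a distant collision

This is a birthday phenomenon. For finite orthogonal sets and sign measurements, such a threshold is studied in [9]. Here we must also control the dependence caused by nearby points and by approximate integer relations.

Put $\rho=R/3$, so that $\rho\ge2^{\lambda/2}/\lambda\ge s$. Let $U,U'\subset R\mathbb B^K$ be the balls of radius $\rho$ about $\pm2\rho e_1$. Let $Z$ be the fraction, by volume, of pairs in $U\times U'$ with equal codes. If $Z>0$, then $D\ge2/3\ge c\lambda2^{-\lambda/2}$.

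By (3), $\mathbb EZ\ge2^{-M}$. Since $\mathbb P(Z>0)\ge(\mathbb EZ)^2/\mathbb EZ^2$, it suffices to prove $4^M\mathbb EZ^2\le1.1$.

Take independent uniform points $x_1,x_2\in U$ and $x_3,x_4\in U'$. For a single measurement $\theta$, define
$$\Gamma=\mathbb E_{\phi,w}\prod_{i=1}^4h(\theta(x_i)),\qquad F=1+\kappa(\|x_1-x_3\|)+\kappa(\|x_2-x_4\|)+\Gamma.$$
The probability that one bit agrees on both pairs $(x_1,x_3)$ and $(x_2,x_4)$ is $F/4$. Hence
$$4^M\mathbb EZ^2=\mathbb E_xF^M,\qquad0\le F\le1+\Gamma+2M^{-3}.$$
We bound $\Gamma$ in two ways.

**A geometric bound.** Put $u=\|x_1-x_2\|$, $v=\|x_3-x_4\|$ and $\delta=\min\{1,\max(u,v)\}$. We claim that
$$\Gamma\le1-\delta/18.\tag{5}$$
By symmetry assume $u\ge v$. Then $\|x_1-x_i\|\ge\delta$ for $i=2,3,4$. Put $t=\delta/18$. By (F3), each of the three events $\operatorname{dist}(\langle\phi,x_1-x_i\rangle,\mathbb Z)\le t$ has probability at most $3t/\delta=1/6$. So with probability at least $1/2$, none of them occurs.

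In that case, consider the 1-periodic function $w\mapsto\prod_ih(\langle\phi,x_i\rangle+w)$. It changes sign at $-\langle\phi,x_1\rangle$ and at no other point within distance $t$. It therefore equals $-1$ on at least a fraction $t$ of each period. Thus the product is $-1$ with probability at least $t/2$, which proves (5).

**A Fourier bound.** Let $J=M^6$, and let $h_J$ be the Fejér mean of $h$, with coefficients $(1-|\xi|/J)_+\hat h(\xi)$. Then $|h_J|\le1$ and $\|h-h_J\|_{L^2}\le C/\sqrt J$. Each $\theta(x_i)$ is uniform modulo 2, so replacing $h$ by $h_J$ changes $\Gamma$ by at most $CM^{-3}$.

Expand the resulting product using (2). It has at most $16M^{24}$ terms, indexed by vectors $\xi\in[-J,J]^4$ with odd entries. Call such a vector *resonant* if $\|\sum_i\xi_ix_i\|\le s$. Each non-resonant term has modulus at most $e^{-4s^2}=M^{-36}$. Let $\nu$ be the dimension of the span of the resonant vectors.

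If $\nu=0$, then $\Gamma\le CM^{-3}$. If $\nu=1$, the resonant vectors are odd multiples of one primitive integer vector with nonzero entries, so
$$\Gamma\le\sum_{j\text{ odd}}\Big(\frac2{\pi j}\Big)^4+CM^{-3}=\frac13+CM^{-3}.$$

A fixed $\xi$ is resonant with probability at most $(s/\rho)^K$, as one sees by conditioning on three of the points.

Two fixed linearly independent vectors are both resonant with probability at most $(s/\rho)^{2K}$. To see this, choose a nonzero $2\times2$ minor of the matrix they form, and condition on the two points not involved in it. The minor is an integer. So the map from the two remaining points to the two linear combinations has Jacobian at least 1 in absolute value.

Put $\eta=(1.01/\sqrt2)^M$. The union bound and (4) give
$$\mathbb P(\nu\ge1)\le16M^{24}(s\lambda)^K2^{-M/2}\le\eta,\qquad\mathbb P(\nu\ge2)\le\eta^2.$$

**Combining the bounds.** On the region $\max(u,v)>1$, (5) gives $F\le1.95$. Splitting according to $\nu=0$, $\nu=1$ and $\nu\ge2$, this region contributes to $\mathbb E_xF^M$ at most
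$$(1+CM^{-3})^M+1.34^M\eta+1.95^M\eta^2\le(1+CM^{-3})^M+0.96^M+0.995^M\le1.05.$$

On the region $\max(u,v)\le1$, (5) gives $F^M\le2\cdot2^Me^{-M(u+v)/72}$. We use the identity $\int_{\mathbb R^K}e^{-\beta\|z\|}dz=K!\,\beta^{-K}\operatorname{vol}(\mathbb B^K)$. It yields
$$\mathbb Ee^{-Mu/72}\le\Big(\frac{72}{\lambda\rho}\Big)^K\le0.216^K\,2^{-M/2}.$$
The variables $u$ and $v$ are independent and identically distributed. So this region contributes at most $2\cdot0.216^{2K}<0.01$. Thus $4^M\mathbb EZ^2\le1.1$, as required. ∎

## 5. Proof of Theorem 2

In the stacked design, a collision forces a strong condition on the difference $x-x'$ alone. We can therefore count differences instead of pairs.

**Lemma 5.** There is an absolute constant $C_0\ge1$ such that the following holds. Let $J\ge1$ be an integer, $d=2^{J+1}\Delta$, $k\ge k(S,\Delta)$, $n\ge2C_0k$ and $t>0$. Then
$$\mathbb P(d\text{-collision in }S)\le e^{-t^2n/2}+\big(9(3+t)\big)^n\,2^{C_0k(J+2)}\Big(2^{H(S,d)-M}+2^{1-Jn}\Big).$$

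*Proof.* Rescale so that $\Delta=1$. Let $X\subset T$ be a maximal set with pairwise distances greater than 1.

Sudakov's inequality says that a set $E$ has an $\varepsilon$-net, contained in $E$, of size at most $\exp(C\omega(E)^2/\varepsilon^2)$. For $z\in T$ and $\rho\ge1$, the set $T\cap(z+\rho\mathbb B^N)$ lies in a translate of $(T-T)\cap\rho\mathbb B^N$. So it is covered by at most $2^{C_0k}$ balls of radius $\rho/2$ centred in $T$. A ball of radius $1/2$ contains at most one point of $X$. Iterating,
$$|X\cap(z+2^j\mathbb B^N)|\le2^{C_0k(j+1)}\qquad(z\in T,\ j=0,1,2,\dots).$$
Apply this to the balls of a $d$-cover of $T$, and also to dyadic balls about $0\in T$. We get
$$|X|\le2^{H(S,d)+C_0k(J+2)},\qquad\sum_{a\in X,\ \|a\|\ge2^J}\|a\|^{-n}\le\sum_{j\ge J}2^{C_0k(j+2)-jn}\le2^{C_0k(J+2)+1-Jn}.\tag{6}$$

Let $\Phi$ have rows $\phi_1,\dots,\phi_n$. By (F2), except with probability $e^{-t^2n/2}$,
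$$\|\Phi u\|\le(2+t)\sqrt n\qquad\text{for all }u\in(T-T)\cap\mathbb B^N.$$
Suppose this holds and $x,x'$ is a $d$-collision. By (F4), every coordinate of $\Phi(x-x')$ is within 1 of $2^b\mathbb Z$. Choose $a\in X$ within distance 1 of $x-x'$. Then
$$\|a\|\ge2^J,\qquad\operatorname{dist}(\Phi a,2^b\mathbb Z^n)\le(3+t)\sqrt n.$$

For fixed $a$, (F3) bounds the density of $\Phi a$ modulo $2^b\mathbb Z^n$ by $(2^{-b}+\|a\|^{-1})^n$. By (F1), the last event has probability at most
$$\big(\sqrt{2\pi e}\,(3+t)\big)^n\big(2^{-b}+\|a\|^{-1}\big)^n\le\big(9(3+t)\big)^n\big(2^{-M}+\|a\|^{-n}\big).$$
Sum over $a$ using (6). ∎

*Proof of (a).* Take $t=2$, $J=8$ and $n\ge20C_0k$. Then $45^n2^{10C_0k}\le2^{6n}$. Since $M\ge H+8n$, the failure probability is at most $e^{-2n}+3\cdot4^{-n}\le2^{-n}$. The choice $b=8+\lceil H/n\rceil$ uses at most $H+9n$ bits. Taking also $n\ge\log_2(1/P_0)$ gives the stated bit count.

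*Proof of (b).* For $S=\mathbb B^K$ and $d\le2$ we have $k(S,\Delta)\le K$ and $H\le K\log_2(6/d)$. Take
$$n=\lceil20C_0K\rceil,\qquad b=\lfloor M/n\rfloor,\qquad d=6\cdot2^{-(M-9n)/K}\le C2^{-\lambda}.$$
If $d>2$ there is nothing to prove. Otherwise $nb\ge M-n\ge H+8n$, and (a) applies.

*Proof of (c).* Choose $b$ so large that $(9(3+\sqrt{2b}))^{1/b}\le2c_r$. Take $J=b$, $t=\sqrt{2b}$ and $k=K$. For $n\ge2C_0K$, Lemma 5 bounds the probability by
$$e^{-M}+c_r^M\,2^{C_0K(b+2)}\big((6/d)^K+2\big)\le(c_o/d)^Kc_r^M.$$
For smaller $n$ we have $M<2C_0bK$, so the right side is at least 1 after enlarging $c_o$. ∎

### The entropy of the difference set is necessary

Let $r\ge2$ be even, let $g\ge1$ be an integer, and let $d\le1/(8r^2g)$. A *block* is a set of $g$ consecutive multiples of $d$ in $[0,1]$. Let $\mathcal F$ be the family of unions of at most $r$ blocks.

Each $S\in\mathcal F$ has $|S|\le rg$, $|S-S|\le2r^2g$ and $k=1$. By Theorem 2(a), one stacked design with at most $\log_2(r^2g)+C$ bits is injective on any given $S\in\mathcal F$ with probability at least $0.9$. This is optimal up to an additive constant.

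**Proposition 6.** Let $q:[0,1]\to\{0,1\}^M$ be any random map that is injective on each $S\in\mathcal F$ with probability at least $0.9$. Then $M\ge\log_2(r^2g)-C$.

*Proof.* Fix $8r^2$ disjoint blocks and draw $r$ of them independently and uniformly. They are distinct with probability at least $15/16$. By averaging, we may fix $q$ so that, with probability at least $0.83$, the blocks are distinct and $q$ is injective on their union.

Let $\pi$ be the law of $q(x)$ for a uniform point $x$ of a uniform block. Call a word *light* if its mass is less than $2^{-M}/8$. Light words have total mass at most $1/8$. So with probability at least $3/4$, at most half of the $rg/2$ points in the first $r/2$ blocks receive light words.

If these points also receive distinct words, then the set $Y$ of those words has $\pi(Y)\ge rg2^{-M}/32$. Each later block independently contains a point with word in $Y$ with probability at least $\pi(Y)$. Hence
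$$0.83\le\tfrac14+\exp(-r^2g\,2^{-M}/64),$$
which gives the claim. ∎

## 6. Proof of Theorem 3

We use expander decoding [10, 11] in a cascade of shrinking layers, as in Spielman's codes [12]. Syndrome coding of quantized bit planes appears in [13]. Here the checks are themselves scalar measurements of the signal, so no coding follows quantization. Rounding counts as one arithmetic operation.

We need the standard existence of bipartite expanders (see [10]). There are absolute constants $\ell$, $\alpha>0$ and a power of two $n_*$ with the following property. For each power of two $n>n_*$ there is an $(n/2)\times n$ zero-one matrix $A_n$ such that:

- each column has $\ell$ ones, and each row has at most $4\ell$ ones;
- any $s$ columns, with $1\le s\le\alpha n$, together meet more than $3\ell s/4$ rows.

For example, take a random left-regular expander with $n/4$ rows, split the rows of weight greater than $4\ell$, and pad with zero rows.

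**Sparse recovery.** Any $e\in\mathbb Z^n$ with at most $\alpha n/4$ nonzero entries can be recovered from $A_ne$ in $O(n)$ operations [11]. We recall the argument.

Start with $\hat e=0$. If more than $\ell/2$ of the rows of some column carry the same nonzero value of the residual $A_n(e-\hat e)$, add that value to the corresponding entry of $\hat e$. Each such step reduces the number of nonzero residual entries, which starts at no more than $\ell\alpha n/4$.

Let $s$ be the support size of $e-\hat e$. If $1\le s\le\alpha n$, expansion gives more than $\ell s/2$ rows that meet this support exactly once. So a step is available, and $s<\alpha n/2$. After the step, the support size is at most $s+1\le2s<\alpha n$. The process therefore ends with $\hat e=e$. Since degrees are bounded, a queue of available steps implements it in linear time.

**Lemma 7.** For each $m$ there is an infinite sequence of scalar bits of $y\in\mathbb R^m$ with the following property. For every integer $t\ge0$, the first $(C+t)m$ bits, together with any $\tilde y$ satisfying $\|y-\tilde y\|\le1$, determine $y$ to within $2^{-t}$. Decoding takes $O((1+t)m)$ operations.

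*Proof.* Let $n_0$ be the least power of two that is at least $\max(m,n_*)$. Put $n_j=n_0/2^j$ for $0\le j\le L$, where $n_L=n_*$. Let $u_0$ be $\sqrt m\,y$ padded with zeros, and put $u_{j+1}=A_{n_j}u_j$. Define $\tilde u_j$ from $\tilde y$ in the same way. Since $\|u_0-\tilde u_0\|_1\le n_0$,
$$\|u_j-\tilde u_j\|_1\le\ell^jn_0=(2\ell)^jn_j.$$

Put $b_j=b_0+\lceil j\log_2(2\ell)\rceil$, where $b_0$ is a large absolute integer. Each coordinate of $u_j$ is a linear function of $y$. Record the $b_j$ bits of (F4) for each such coordinate. This uses $\sum_jn_jb_j\le Cm$ bits and reveals every $\lceil u_j\rceil\bmod2^{b_j}$.

Let $z_j$ be the integer vector with these residues that is coordinatewise nearest to $\tilde u_j$. Write $\lceil u_j\rceil=z_j+2^{b_j}e_j$. Wherever $e_j$ is nonzero, $u_j$ and $\tilde u_j$ differ by at least $2^{b_j-2}$. So $e_j$ has at most $2^{2-b_0}n_j$ nonzero entries. For large $b_0$ this is at most $\alpha n_j/4$, and it forces $e_L=0$.

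Thus $\lceil u_L\rceil$ is known. Suppose $\lceil u_{j+1}\rceil$ is known. The vector $\lceil u_{j+1}\rceil-A_{n_j}z_j$ differs from $2^{b_j}A_{n_j}e_j$ by at most $4\ell+1$ in each entry. For large $b_0$, rounding gives $A_{n_j}e_j$ exactly. Sparse recovery then gives $e_j$, and hence $\lceil u_j\rceil$. We reach $\lceil u_0\rceil$ after $O(\sum_jn_j)=O(m)$ operations.

Finally, append the bits $Q(2^t\sqrt m\,y_i)$, $1\le i\le m$, for $t=1,2,\dots$. Since $\lceil2a\rceil\in\{2\lceil a\rceil-1,\,2\lceil a\rceil\}$, these determine $\lceil2^t\sqrt m\,y_i\rceil$ successively. After $t$ rounds, each $y_i$ is known to within $2^{-t}/\sqrt m$. ∎

*Proof of Theorem 3(a).* Apply Lemma 7 with $m=K$, $\tilde y=0$ and $t=\lfloor M/K-C\rfloor$. If this $t$ is negative, output 0. ∎

*Proof of Theorem 3(b).* By scaling Lemma 7, a prediction of $y\in\mathbb R^m$ with error at most $r$ can be refined to error $\varepsilon\le r$ using
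$$m\log_2(r/\varepsilon)+Cm\tag{7}$$
bits. These bits do not depend on the prediction.

We use the following estimate of Chen and Dongarra [14]. A $(K+p)\times K$ standard Gaussian matrix $G$, with $p\ge0$, satisfies
$$\mathbb P\Big(\|G^\dagger\|\ge\frac{te\sqrt{K+p}}{p+1}\Big)\le t^{-(p+1)}\qquad(t\ge1).$$
For $K=1$ this follows directly from (F1) by bounding the Gaussian density.

Choose $J$ with $K\le2^J<2K$. Draw independent standard Gaussian matrices $\Psi_0,\dots,\Psi_J$ with $N$ columns, where $\Psi_0$ has $K$ rows and $\Psi_j$ has $2^{j-1}$ rows for $j\ge1$. Let $G_j$ be the stack of $\Psi_0,\dots,\Psi_j$, restricted to $V$. It has $K+2^j-1$ rows. By (F2) and the estimate above with $t=40$, with probability at least $0.9$,
$$\|G_J\|\le C\sqrt K,\qquad\|G_j^\dagger\|\le C\sqrt K\,2^{-j}\quad(0\le j\le J).$$

Let $d\le1$. Encode $\Psi_0x$ with radius $C\sqrt K$ and precision $d\sqrt K$. For $j\ge1$, encode $\Psi_jx$ with radius $C_1K^{3/2}d\,2^{-j}$ and precision $d\,2^{j/2}$, where $C_1$ is a large absolute constant. The squares of all these precisions sum to at most $5Kd^2$.

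The decoder first recovers block 0 from the prediction 0. Once blocks $0,\dots,j$ are recovered, least squares gives $\hat x_j\in V$ with
$$\|x-\hat x_j\|\le\|G_j^\dagger\|\sqrt{5K}\,d\le CKd\,2^{-j}.$$
Then $\Psi_{j+1}\hat x_j$ predicts the next block to within its allotted radius, so decoding continues. At the end, $\|x-\hat x_J\|\le Cd$.

By (7), the total number of bits is at most
$$K\log_2\frac1d+CK+\sum_{j=1}^J2^{j-1}\Big(\frac32\log_2\frac{2K}{2^j}+C\Big)\le K\log_2\frac1d+C_2K.$$
Take $d=2^{C_2-\lambda}$. If this exceeds 1, output 0. ∎
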